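\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Boolean low degree functions on the slice \\ extend to the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
 Filmus and Ihringer proved that if $k$ and $n-k$ are exponentially large in~$d$, then the optimal junta bound for Boolean degree~$d$ functions on the hypercube is also valid on the slice $\binom{[n]}{k}$. We prove this in the optimal range $2d \leq k \leq n-2d$ for every $d \geq 25$, and for all but finitely many triples $(d,n,k)$ overall. There are exceptions for $d=2$ and $d=3$.
 More precisely, for $d \geq 25$ and $k$ in this range, every Boolean degree~$d$ function on the slice extends to a Boolean degree~$d$ function on the hypercube as soon as $n > 2^d+d$, unless $n = 2k = 2^d+d+1$. The conditions on $n$ and $k$ are sharp.
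\end{abstract}

\section{Introduction} \label{sec:intro}

Nisan and Szegedy~\cite{NS} proved that the largest number $\gamma(d)$ of relevant coordinates of a Boolean degree~$d$ function on the hypercube is finite, and indeed at most $d2^{d-1}$. It is now known that $3 \cdot 2^{d-1} - 2 \leq \gamma(d) \leq 4.394 \cdot 2^d$~\cite{CT,CHS,Wellens}.\footnote{An announced proof that the lower bound is tight is reported in~\cite{FI26}. We do not use it.} Filmus and Ihringer~\cite{FI} showed that Boolean degree~$d$ functions on the \emph{slice} $\binom{[n]}{k} = \{x \in \{0,1\}^n : \sum_i x_i = k\}$ are $\gamma(d)$-juntas as well, provided that $C^d \leq k \leq n-C^d$ for a certain constant~$C$. They asked for the least number $\xi(d)$ that can take the place of $C^d$. We show that $\xi(d) = 2d$ for all $d \geq 25$:

\begin{theorem} \label{thm:main}
 Let $d \geq 1$ and $2d \leq k \leq n-2d$, and suppose that $d \geq 25$ or $n \geq 2^{29}$. Then every Boolean degree~$d$ function on $\binom{[n]}{k}$ is a $\gamma(d)$-junta.
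\end{theorem}

In particular, for every $d$, the condition $2d \leq k \leq n-2d$ alone guarantees a junta of size $O(2^d)$. Theorem~\ref{thm:main} is a consequence of an extension theorem.

\begin{theorem} \label{thm:extension}
 Let $d \geq 25$, $2d \leq k \leq n-2d$ and $n > 2^d+d$. Unless $n = 2k = 2^d+d+1$, every Boolean degree~$d$ function on $\binom{[n]}{k}$ is the restriction of a unique Boolean degree~$d$ function on $\{0,1\}^n$.
\end{theorem}

The closest earlier result is due to Filmus~\cite{Filmus23}. He showed that Boolean degree~$d$ functions need not be juntas when $k < 2d$, and that they are $m(d)$-juntas when $2d \leq k \leq n-2d$, where $m(d)$ is a constant obtained from repeated applications of Ramsey's theorem. Filmus and Vinciguerra~\cite{FV} added that in the latter range the function extends to the hypercube once $n$ is large enough. Thus what remained to be understood were the slices with $n$ larger than $\gamma(d)$ but too small for these arguments, and to our knowledge the best upper bound on $\xi(d)$ was still exponential. Another proof of the junta theorem of~\cite{FI} appears in~\cite{ABSS}, and an extension theorem for the halved cube appears in~\cite{MV}.

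Some exceptions in Theorem~\ref{thm:main} are unavoidable. There are none for $d=1$~\cite{FI1}, but De Beule et al.~\cite{DDIM} found one for $d=2$ on $\binom{[8]}{4}$, and in Section~\ref{sec:discussion} we describe one for $d=3$ on $\binom{[12]}{6}$. We do not know whether there are any for $4 \leq d \leq 24$. In the same section we show that the conclusion of Theorem~\ref{thm:extension} fails both for $n = 2^d+d$ and for $n = 2k = 2^d+d+1$.

\section{Preliminaries} \label{sec:prel}

A function is \emph{Boolean} if its values lie in $\{0,1\}$. Its \emph{width} is the difference between its maximum and its minimum. We write $|x|$ for the Hamming weight of $x$, and also call $\binom{[n]}{k}$ \emph{layer~$k$} of $\{0,1\}^n$. A function on the hypercube or on a slice \emph{has degree~$d$} if it agrees on its domain with a real polynomial of degree at most~$d$. The least such $d$ is its \emph{exact degree}. It is an \emph{$m$-junta} if its value is determined by some fixed set of at most $m$ coordinates.

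\paragraph{Derivatives.} A \emph{matching} $M$ is a set of disjoint ordered pairs of coordinates, and $\chi_M = \prod_{(a,b) \in M} (x_a - x_b)$. Given an assignment $z$ to the coordinates outside $M$, the \emph{subcube} $Q(M,z)$ consists of the $2^{|M|}$ points that extend $z$ and satisfy $x_a \neq x_b$ for all $(a,b) \in M$. It has dimension $|M|$ and lies in layer $|z|+|M|$. The \emph{derivative} of $u$ along $M$, whose \emph{order} is $|M|$, is
\[
 \partial_M u(z) = \sum_{x \in Q(M,z)} \chi_M(x) u(x).
\]
This makes sense both on the hypercube and on a slice. The operator $\partial_M$ is a composition of derivatives of order one, and it maps homogeneous multilinear polynomials of degree $E$ to homogeneous ones of degree $E-|M|$. It multiplies the width by at most $2^{|M|}$. If $u$ is Boolean and $M \neq \emptyset$ then $|\partial_M u| \leq 2^{|M|-1}$.

\paragraph{The slice.} We use the following standard facts~\cite{Filmus16,FM}. The space of functions on $\binom{[n]}{k}$ is the orthogonal sum of the spaces $U_e = \operatorname{span}\{\chi_M : |M| = e\}$ for $0 \leq e \leq \min(k,n-k)$. For $d \leq \min(k,n-k)$, the degree~$d$ functions form the space $U_0 + \cdots + U_d$, which has dimension $\binom{n}{d}$.

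It follows that \emph{$f$ has degree~$d$ if and only if all its derivatives of order $d+1$ vanish}. Indeed, if they do then so do all higher derivatives, and so $f$ is orthogonal to $U_e$ for all $e>d$.

If $f$ has degree $e \geq 1$ then its derivatives of order~$e$ are constants, and they are not all zero if $e$ is the exact degree. For a matching $R$ of size $e-1$ we can then write $\partial_R f = c + \sum_i \lambda_i z_i$, so that
\begin{equation} \label{eq:additive}
 \partial_{R+(i,j)} f = \lambda_i - \lambda_j, \qquad \partial_{R+(i,j)} f = \partial_{R+(i,l)} f + \partial_{R+(l,j)} f.
\end{equation}

\begin{lemma} \label{lem:integer}
 An integer-valued degree~$d$ function $f$ on $\binom{[n]}{k}$ agrees with a degree~$d$ polynomial with integer coefficients.
\end{lemma}
\begin{proof}
 We use induction on $n$. The case $d=0$ is trivial. If $k \leq d$ then we can take $\sum_{|S|=k} f(1_S) \prod_{i \in S} x_i$, and the case $n-k \leq d$ is symmetric. So let $1 \leq d < k < n-d$.

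 By induction, $f$ agrees on the points having $x_n=0$ with an integer polynomial $P_0(x_1,\ldots,x_{n-1})$ of degree~$d$. Let $u$ be the restriction of $f-P_0$ to $x_n=1$, and consider a value $\partial_M u(z)$ with $|M|=d$. The assignment $z$ has $n-k-d \geq 1$ zeroes, say $z_j=0$. Since $f-P_0$ vanishes when $x_n=0$, the number $\partial_M u(z)$ is a value of $\partial_{M+(n,j)}(f-P_0)$, and so is zero. Hence $u$ has degree $d-1$, and by induction it agrees with an integer polynomial $P_1$ of degree $d-1$. Now $f = P_0 + x_n P_1$.
\end{proof}

\paragraph{The hypercube.} We identify a function on $\{0,1\}^n$ with its multilinear polynomial. The function is integer-valued if and only if the polynomial has integer coefficients. The next lemma collects some well-known facts.

\begin{lemma} \label{lem:vanishing}
 Let $u$ be a degree~$E$ function on $\{0,1\}^n$.
 \begin{enumerate}[(a)]
  \item If $u \neq 0$ then $u$ is non-zero at some point of weight at most $E$, and at some point of weight at least $n-E$.
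  \item If $u$ vanishes on $E+1$ of the layers $E,\ldots,n-E$, then $u=0$.
  \item If $u$ vanishes on layer $k$, where $E \leq k \leq n-E$, then $u = (|x|-k)v$ for a unique function $v$ of degree $E-1$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 For~(a), evaluate $u$ at the indicator vector of a minimal monomial, and do the same for $u(1-x_1,\ldots,1-x_n)$.

 For~(b), use induction on $E$, the case $E=0$ being trivial. The inductive hypothesis shows that all derivatives of order one vanish. So $u$ is symmetric, and hence is a polynomial of degree at most $E$ in $|x|$. This polynomial has $E+1$ roots.

 For~(c), the degree~$E$ functions vanishing on layer $k$ form a space of dimension $\sum_{i<E} \binom{n}{i}$. Multiplication by $|x|-k$ maps the degree $E-1$ functions into this space. It is injective by~(a), and so bijective.
\end{proof}

We also need a form of a lemma of Heged\H{u}s~\cite{Hegedus} (see also~\cite{Srinivasan}), whose short proof we include.

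\begin{lemma} \label{lem:hegedus}
 Let $u$ be an integer-valued degree~$E$ function on $\{0,1\}^n$, let $p>E$ be prime, and let $E \leq k \leq n-E$. If $u \equiv 0 \pmod p$ on layer $k$, then $u(x) \equiv 0 \pmod p$ whenever $|x| = k \pm p$.
\end{lemma}
\begin{proof}
 By complementing all coordinates if necessary, we may assume that $|x| = k+p$. Fix all zeroes of $x$ and $k-E$ of its ones. This turns $u$ into an integer polynomial $\sum_{|S| \leq E} c_S \prod_{i \in S} y_i$ in $E+p$ variables, which vanishes modulo $p$ when $|y|=E$. Summing over all such $y$, and using $\binom{p+j}{j} \equiv 1 \pmod p$ for $0 \leq j < p$, we get
 \[
  0 \equiv \sum_S \binom{p+E-|S|}{E-|S|} c_S \equiv \sum_S c_S = u(x) \pmod p. \qedhere
 \]
\end{proof}

Tal~\cite{Tal}, improving a constant in~\cite{NS}, showed that a Boolean degree~$d$ function on the hypercube has \emph{sensitivity} at most $d^2$: at each point, at most $d^2$ coordinates change the value when flipped.

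\paragraph{Primes.} Rosser and Schoenfeld~\cite{RS} proved that the prime counting function satisfies
\begin{equation} \label{eq:primes}
 \frac{y}{\ln y} < \pi(y) < \frac{y}{\ln y - 3/2} \qquad (y \geq 17).
\end{equation}
Nagura~\cite{Nagura} proved that for $y \geq 25$ there is a prime strictly between $y$ and $1.2y$.

\section{Main theorem} \label{sec:main}

Throughout this section $d \geq 25$ and $D = 2d^3$. Then $2^d \geq 80d^4$, and in particular
\[
 D \leq 2^d/1000,
\]
which we use without further comment. The proof of Theorem~\ref{thm:extension} has four steps:
\begin{enumerate}
 \item Transfer: Reduction modulo a large prime $p$ moves a Boolean degree~$d$ function from layer $k$ to layer $k+p$. This lets us assume that $k$ is large.
 \item Lifting: When $k$ and $n-k$ are large, the function has a Boolean extension $g$ of degree~$D$.
 \item Rigidity: If $g$ does not have degree~$d$, then one of its derivatives of order~$d$ has width almost $n$. This forces $n \leq 1.005 \cdot 2^d$.
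 \item Sharpening: For $n$ in the remaining window, the part of $g$ of degree above $d$ comes from a single parity. This forces $n = 2k = 2^d+d+1$.
\end{enumerate}
The first three steps suffice for Theorem~\ref{thm:main}. We put everything together in Section~\ref{sec:assembly}.

\subsection{Transfer} \label{sec:transfer}

This is the step that exploits the hypothesis $k \geq 2d$. We state it for all degrees $e \leq d$, in order to cover the small degrees in Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:transfer}
 Let $1 \leq e \leq d$ and $k \geq 2e$, and let $p > 0.6 \cdot 2^d$ be a prime such that $k+p \leq n-d$. For every Boolean degree~$e$ function $f$ on layer $k$ there is a Boolean degree~$e$ function $f'$ on layer $k+p$ with the following property: any Boolean degree~$d$ function on $\{0,1\}^n$ that extends $f'$ also extends $f$.
\end{lemma}
\begin{proof}
 Let $P$ be an integer polynomial of degree~$e$ agreeing with $f$ (Lemma~\ref{lem:integer}). The function $P^2-P$ has degree $2e$ and vanishes on layer $k$. By Lemma~\ref{lem:hegedus}, it vanishes modulo $p$ on layer $k+p$. Hence there is a Boolean function $f'$ on that layer such that $f' \equiv P \pmod p$.

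 Suppose that $\partial_M f' \neq 0$ for some matching $M$ of size $e+1$. Let $S \subset M$ have size~$e$, and let $c_S$ be the constant $\partial_S P$. The function $\partial_S f'$ is not constant, and its values are congruent to $c_S$ modulo $p$ and at most $2^{e-1}$ in magnitude. One of them differs from $c_S$, and so
 \[
  |c_S| \geq p - 2^{e-1} > \frac{2^{e-1}}{\sqrt{e+1}}.
 \]
 (For $e=d$ the last inequality holds since $\sqrt{d+1}>5$, and for $e<d$ it holds since $p>2^e$.) Now restrict the $\pm1$-valued function $2f-1$ to a subcube $Q(M,z)$ of layer~$k$. Its Fourier coefficient at $\chi_S$ is $c_S/2^{e-1}$. There are $e+1$ choices of $S$, so this contradicts Parseval's identity. Therefore $f'$ has degree~$e$.

 If $g$ is a Boolean degree~$d$ extension of $f'$, then $g-P$ vanishes modulo $p$ on layer $k+p$, and so on layer $k$ by Lemma~\ref{lem:hegedus}. Since $f$ and $g$ are Boolean, they are equal on layer~$k$.
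\end{proof}

\subsection{Lifting} \label{sec:lifting}

A decision tree for a function on the slice can be run on any point of the hypercube, and so provides an extension. We build a shallow tree by adapting an argument of Midrij\=anis~\cite{Midrijanis}. For related bounds on slices and other domains, see Dafni et al.~\cite{DFLLV}.

\begin{lemma} \label{lem:lifting}
 If $k,n-k \geq D+2d$, then every Boolean degree~$d$ function $f$ on $\binom{[n]}{k}$ extends to a Boolean degree~$D$ function on $\{0,1\}^n$.
\end{lemma}
\begin{proof}
 The tree works in rounds. At the start of round $t$, restrict $f$ according to the answers received so far, obtaining a function on a smaller slice. If this function is constant, output its value. Otherwise, let $e_t \leq d$ be its exact degree, choose a matching $M_t$ of size $e_t$ along which its derivative is a non-zero constant, and query the set $V_t$ of the $2e_t$ coordinates of $M_t$.

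 Let $m = d^2+1$. Since $k,n-k \geq 2dm$, any answers given in the first $m$ rounds are consistent with some point of the slice. We claim that no branch makes queries in round~$m$. Given this, the tree has depth at most $2d \cdot d^2 = D$, and it computes the required extension.

 Suppose that some branch queries $V_1,\ldots,V_m$, and finds $r_t$ ones in $V_t$. Choose disjoint sets $W_1,\ldots,W_m$ of unqueried coordinates with $|W_t| = |r_t-e_t|$. Fill $W_t$ with zeroes if $r_t>e_t$, and with ones otherwise. Each $V_t \cup W_t$ now holds at most $2d$ ones and at most $2d$ zeroes, so we can complete the assignment to a point $x$ of the slice.

 Fix $t$. Starting at $x$, flip $W_t$, and then set each pair of $M_t$ to $01$ or $10$ in all possible ways. The resulting points have weight $k$ and agree with $x$ on $V_1,\ldots,V_{t-1}$. By the choice of $M_t$, the function $f$ is not constant on them. So one of them, say $x^t$, satisfies $f(x^t) \neq f(x)$. The vectors $x^t-x$ have disjoint supports, and the entries of each sum to zero. Hence $y \mapsto f(x + \sum_t y_t (x^t-x))$ is a Boolean degree~$d$ function on $\{0,1\}^m$. Its sensitivity at the origin is $m>d^2$, a contradiction.
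\end{proof}

\subsection{Rigidity} \label{sec:rigidity}

We first show that an integer-valued function of low degree which is constant on one layer is either constant or about as wide as the function $|z|$.

\begin{lemma} \label{lem:width}
 Let $N \geq 2^d-d$ and $E \leq D$. Let $A$ be an integer-valued degree~$E$ function on $\{0,1\}^N$ of width at most $2^d$, equal to a constant $c$ on a layer $\ell$ with $E \leq \ell \leq N-E$. Write $A = c + (|z|-\ell)B$ as in Lemma~\ref{lem:vanishing}(c).

 Then $B$ is $0,\pm1$-valued, and each of its values is attained both at a point of weight at most $2D$ and at a point of weight at least $N-2D$. Consequently, either $A$ is constant or its width is at least $N-4D$.
\end{lemma}
\begin{proof}
 By complementing all coordinates if necessary, we may assume that $\ell \leq N/2$. Let $L = d \ln 2 > 17.3$. By~\eqref{eq:primes}, the number of primes $p$ with $2^d/3 < p \leq 0.49 \cdot 2^d$ is at least
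 \[
  \frac{0.49 \cdot 2^d}{L} - \frac{2^d}{3(L-2.6)} \geq \frac{0.097 \cdot 2^d}{L} \geq \frac{2^d}{8d} \geq 5D.
 \]
 Each such prime satisfies $p>E$ and $5D \leq \ell+p \leq N-5D$. By Lemma~\ref{lem:hegedus}, the function $B = (A-c)/p$ is integer-valued on layer $\ell+p$, and there $|B| \leq 2^d/p < 3$. Thus $\prod_{v=-2}^2 (B-v)$, which has degree $5D-5$, vanishes on at least $5D$ such layers. By Lemma~\ref{lem:vanishing}(b), it vanishes identically.

 Let $b$ be a value of $B$. Applying Lemma~\ref{lem:vanishing}(a) to the product of the four factors $B-v$ with $v \neq b$, we see that $b$ is attained at a point of weight at most $4D$ and at a point of weight at least $N-4D$. Comparing the values of $A$ at these points gives $|b|(N-8D) \leq 2^d$, and so $|b| \leq 1$. Now that $B$ is known to be $0,\pm1$-valued, two factors suffice, and the same argument works with $2D$ in place of $4D$. In particular, $A$ has width at least $|b|(N-4D)$.
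\end{proof}

\begin{corollary} \label{cor:unique}
 Let $N \geq 2^d-d$ and $E \leq D$. If a degree~$E$ function $\{0,1\}^N \to \{0,\pm1,\pm2\}$ vanishes on one of the layers $E,\ldots,N-E$, then it vanishes identically.
\end{corollary}

On the hypercube, derivatives along matchings do not detect the degree in general, since they annihilate symmetric functions. They do detect it for the functions of interest to us. The proof uses the symmetrization method of Minsky and Papert~\cite{MP}.

\begin{lemma} \label{lem:constant}
 Let $n \geq 2^d$, and let $u$ be a degree~$D$ function on $\{0,1\}^n$ of width at most~$4$, in which all monomials of degree larger than $d$ have integer coefficients. If all derivatives of $u$ of order $d$ are constant, then $u$ has degree~$d$.
\end{lemma}
\begin{proof}
 Suppose that $u$ has exact degree $E>d$, and let $u_E$ be its homogeneous part of degree~$E$. All derivatives of $u_E$ of order $d$ vanish. Let $M$ be a largest matching, possibly empty, such that $\partial_M u_E \neq 0$. Then $e := |M| \leq d-1$, and $j := E-e$ satisfies $2 \leq j \leq D$. By maximality, $\partial_M u_E$ is symmetric. So it is $c$ times the $j$th elementary symmetric polynomial in $n-2e$ variables, where $c$ is a non-zero integer.

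 The average of $\partial_M u$ over layer $w$ is therefore a polynomial $q(w)$ with leading term $cw^j/j!$. On $\{0,\ldots,n-2e\}$ it has width at most $4 \cdot 2^e \leq 2^{d+1}$. Taking $h = \lfloor (n-2e)/j \rfloor \geq 2^{d-1}/j$, we obtain
 \[
  h^j \leq |c| h^j = \Bigl| \sum_{i=0}^j (-1)^i \binom{j}{i} q(ih) \Bigr| \leq 2^{j-1} \cdot 2^{d+1}.
 \]
 Hence $(2^{d-2}/j)^j \leq 2^d$. This is false for $j>d/2$, since $2^{d-2}/j \geq 4$. It is also false for $2 \leq j \leq d/2$, since $(2^{d-1}/d)^2 > 2^d$.
\end{proof}

From here to the end of Section~\ref{sec:sharpening}, we study an extension whose degree is too large. That is, we make the following assumption:
\begin{itemize}
 \item[$(\ast)$] $n>2^d+d$ and $D+2d \leq k \leq n/2$, and $g$ is a Boolean degree~$D$ function on $\{0,1\}^n$ which does not have degree~$d$, but whose restriction to layer $k$ does.
\end{itemize}
By Lemma~\ref{lem:vanishing}(c), there are $P$ of degree~$d$ and $\psi$ of degree $D-1$ such that
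\begin{equation} \label{eq:psi}
 g = P - 2^{-d}(|x|-k)\psi.
\end{equation}
For a matching $M$ of size $d$, let $B_M = 2^{-d} \partial_M \psi$, and let $c_M$ be the constant $\partial_M P$. Then
\begin{equation} \label{eq:slope}
 \partial_M g(z) = c_M - (|z|+d-k) B_M(z).
\end{equation}

\begin{lemma} \label{lem:rigidity}
 Assume~$(\ast)$. Each $B_M$ is $0,\pm1$-valued, and attains each of its values at a point of weight at least $n-2d-2D$. Some $B_M$ is not identically zero, and $n \leq 1.005 \cdot 2^d$.
\end{lemma}
\begin{proof}
 The first statement is Lemma~\ref{lem:width}, applied to $A = \partial_M g$ with $N = n-2d$ and $\ell = k-d$. By Lemma~\ref{lem:constant}, some $\partial_M g$ is not constant, and so $B_M \neq 0$. For this $M$, Lemma~\ref{lem:width} gives $n-2d-4D \leq 2^d$.
\end{proof}

\subsection{Sharpening} \label{sec:sharpening}

Since $n>2^d+d$, the last inequality is nearly an equality. This means that on a low layer, $g$ is close to a parity on every subcube on which $B_M$ is non-zero. We use this to identify $\psi$.

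We work in layer $2D$, where every matching of size at most $2D$ spans a subcube. Let $G = 2g-1$. The \emph{parities} of a subcube $Q = Q(M,z)$ are the two functions $\pm\chi_M$, and $\langle u,v \rangle_Q$ denotes the average of $uv$ over $Q$.

\begin{lemma} \label{lem:parity}
 Assume~$(\ast)$. Let $Q$ be a subcube of layer $2D$ of dimension at least $d$, and let $\chi$ be a parity of $Q$. If $\langle \psi,\chi \rangle_Q > 0$, then $\langle \psi,\chi \rangle_Q = 1$ and $\langle G,\chi \rangle_Q \geq 0.99$.
\end{lemma}
\begin{proof}
 We use induction on the dimension. Suppose first that $Q = Q(M,z)$ with $|M|=d$, where the pairs are oriented so that $\chi = \chi_M$. Then $\langle \psi,\chi \rangle_Q = B_M(z)$, which equals~$1$ by Lemma~\ref{lem:rigidity}. The same lemma provides $z'$ with $B_M(z')=1$ and $|z'| \geq n-2d-2D$. Since $|z| = 2D-d$, equation~\eqref{eq:slope} gives
 \[
  \partial_M g(z) = \partial_M g(z') + |z'| - |z| \geq -2^{d-1} + n-d-4D \geq 2^{d-1} - 4D.
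 \]
 Hence $\langle G,\chi \rangle_Q = \partial_M g(z)/2^{d-1} \geq 0.99$.

 Now let $Q$ have dimension larger than $d$. Each direction splits $Q$ into two facets $F$, and $\langle \psi,\chi \rangle_Q$ is the mean of the two numbers $\langle \psi,\chi \rangle_F$, which lie in $\{0,\pm1\}$ by induction. So $\langle \psi,\chi \rangle_Q \in \{\frac12,1\}$, and in each direction there is a facet on which $G$ and $\chi$ differ on a fraction of at most $0.005$ of the points. Three such facets in different directions cover $7/8$ of $Q$, and so
 \[
  \langle G,\chi \rangle_Q \geq 1 - 2\bigl(\tfrac18 + 3 \cdot 0.0025\bigr) > 0.7.
 \]
 On the other hand, $\langle 2P-1,\chi \rangle_Q = 0$, so~\eqref{eq:psi} and the bound $k \leq n/2 \leq 1.005 \cdot 2^{d-1}$ give
 \[
  \langle G,\chi \rangle_Q = \frac{k-2D}{2^{d-1}} \langle \psi,\chi \rangle_Q \leq 1.005 \, \langle \psi,\chi \rangle_Q.
 \]
 This rules out the value $\frac12$. Therefore $\langle \psi,\chi \rangle_F = 1$ for all facets $F$, and averaging over two opposite facets gives $\langle G,\chi \rangle_Q \geq 0.99$.
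\end{proof}

\begin{corollary} \label{cor:one-term}
 Assume~$(\ast)$. On any subcube $Q(M,z)$ of layer $2D$, the Fourier expansion $\psi = \sum_{S \subseteq M} \hat\psi(S) \chi_S$ has at most one non-zero coefficient with $|S| \geq d$, and such a coefficient equals $\pm1$.
\end{corollary}
\begin{proof}
 If $F$ is a face of the subcube whose set of free pairs is $T$, then
 \begin{equation} \label{eq:face}
  \langle \psi,\chi_T \rangle_F = \sum_{S \supseteq T} \hat\psi(S) \chi_{S \setminus T}(F).
 \end{equation}
 Let $S$ be inclusion-maximal in the support of $\hat\psi$, with $|S| \geq d$. Then $\langle \psi,\chi_S \rangle_F = \hat\psi(S)$ for every face $F$ with free pairs $S$. Lemma~\ref{lem:parity} shows that $\hat\psi(S) = \pm1$, and, after averaging over $F$, that $|\hat G(S)| \geq 0.99$. By Parseval's identity, there is only one such $S$. Any other set $T$ of size at least $d$ in the support is thus a proper subset of~$S$. But then the mean square of~\eqref{eq:face} over $F$ is at least $\hat\psi(S)^2 + \hat\psi(T)^2 > 1$, contradicting Lemma~\ref{lem:parity}.
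\end{proof}

Next we show that these Fourier terms all come from a single function. For $K \subseteq [n]$, let $\omega_K = \prod_{i \in K} (2x_i-1)$.

\begin{lemma} \label{lem:global}
 Assume~$(\ast)$. There are a sign $\sigma$ and a set $K$ with $d \leq |K| < D$ such that $\psi - \sigma\omega_K$ has degree $d-1$ on layer $2D$.
\end{lemma}
\begin{proof}
 Some $B_M$ is non-zero, and by Corollary~\ref{cor:unique} it is non-zero somewhere on layer $2D-d$. So the exact degree $e$ of $\psi$ on layer $2D$ satisfies $d \leq e < D$. For the rest of the proof, all functions are restricted to layer $2D$. For $|M|=e$, let $h(M)$ be the constant $\partial_M \psi$. Corollary~\ref{cor:one-term} shows that $h(M) \in \{0,\pm2^e\}$, and that
 \begin{equation} \label{eq:single}
  \text{$h$ is non-zero on at most one $e$-subset of any matching of size $e+1$.}
 \end{equation}

 Let $h(M) \neq 0$ and $(a,b) \in M$, and take the numbers $\lambda_i$ of~\eqref{eq:additive} for $\psi$ and the matching $M-(a,b)$. Then $\lambda_a \neq \lambda_b$, and by~\eqref{eq:single} there are no two disjoint pairs $(i,j)$ with $\lambda_i \neq \lambda_j$. Hence all coordinates outside $M$ have the same $\lambda$-value, and exactly one of $a,b$ shares it. Call this one the \emph{tail} of the pair, and the other its \emph{head}. Replacing the tail by a coordinate outside $M$ preserves $h$, whereas replacing the head makes $h$ vanish. We orient the pairs $(a_t,b_t)$ of $M$ so that the heads are the $a_t$.

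 We claim that replacing a tail $b_t$ by a coordinate $l$ outside $M$ does not change any head. This is clear for pair $t$. Suppose that the head of some pair $s \neq t$ becomes $b_s$. Let $R$ consist of the other $e-2$ pairs, and let $l',l''$ be two further unused coordinates. Then
 \begin{align*}
  h(R+(a_t,b_t)+(a_s,l')) &\neq 0, & h(R+(a_t,l)+(a_s,l')) &= 0, \\
  h(R+(a_t,b_t)+(b_s,l'')) &= 0, & h(R+(a_t,l)+(b_s,l'')) &\neq 0.
 \end{align*}
 By~\eqref{eq:additive}, $h$ is non-zero on both $R+(b_t,l)+(a_s,l')$ and $R+(b_t,l)+(b_s,l'')$. This contradicts~\eqref{eq:single}, and proves the claim.

 Let $K = \{a_1,\ldots,a_e\}$ and $h(M) = \sigma 2^e$. Replacing tails one at a time, passing through unused coordinates if necessary, we find that $h(S) = \sigma 2^e$ for every matching $S$ of size $e$ whose set of first coordinates is $K$. On a subcube whose matching contains such an $S$ we have $\chi_S = \omega_K$. By Corollary~\ref{cor:one-term}, the function $\psi' = \psi - \sigma\omega_K$ has no Fourier terms of degree $d$ or more on such a subcube.

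 Suppose that $\psi'$ has exact degree $e' \geq d$. Note that $e' \leq e$, and choose $M'$ of size $e'$ such that the constant $\partial_{M'} \psi'$ is non-zero. If a pair $(i,j)$ of $M'$ lies inside $K$, then by~\eqref{eq:additive} we can replace it by one of $(i,l)$ and $(l,j)$, for an unused $l \notin K$, keeping the derivative non-zero. So we may assume that no pair lies inside $K$. Pair the elements of $K$ not covered by $M'$ with unused coordinates outside $K$. The resulting matching has size at most $2e<2D$. It contains $M'$ and, up to orientation, a matching $S$ as above. On a subcube that it spans, $\psi'$ has a non-zero Fourier coefficient at $M'$, a contradiction.
\end{proof}

We can now repeat the width argument without any loss.

\begin{lemma} \label{lem:sharp}
 Assumption~$(\ast)$ implies that $n = 2k = 2^d+d+1$.
\end{lemma}
\begin{proof}
 Take $\sigma$ and $K$ from Lemma~\ref{lem:global}, and consider $\psi' = \psi - \sigma\omega_K$ on the entire hypercube. Let $|M|=d$. On each subcube, $\omega_K$ is a Fourier character up to sign, so $2^{-d} \partial_M \omega_K$ is $0,\pm1$-valued. Thus $2^{-d} \partial_M \psi'$ takes values in $\{0,\pm1,\pm2\}$. It vanishes on layer $2D-d$, and so identically, by Corollary~\ref{cor:unique}. It follows that all derivatives of order $d$ of
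 \[
  u := g + \sigma 2^{-d} (|x|-k) \omega_K = P - 2^{-d} (|x|-k) \psi'
 \]
 are constant. The function $u$ has degree $D$, and width at most $1 + 2n/2^d < 4$. The coefficient of a monomial of degree $j$ is divisible by $2^j$ in $\omega_K$, and hence by $2^{j-1}$ in $(|x|-k)\omega_K$. So Lemma~\ref{lem:constant} applies, and $u$ has degree~$d$.

 Choose $J \subseteq K$ of size $d$, and write points as $(y,z)$ with $y \in \{0,1\}^J$ and $z \in \{0,1\}^{[n] \setminus J}$. Since $u$ has degree $d$, the sum $\sum_y \omega_J(y) u(y,z)$ is a constant $c$. Therefore
 \[
  \sum_y \omega_J(y) g(y,z) = c - \sigma \, \omega_{K \setminus J}(z) \Bigl(|z| + \frac d2 - k\Bigr).
 \]
 The left-hand side has width at most $2^d$. If $J=K$ then the right-hand side has width $n-d>2^d$, so there is some $i \in K \setminus J$. Compare the all-ones vector $z$ with the vector whose only zero is at $i$. This gives $2(n-k)-d-1 \leq 2^d$, and so
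 \[
  2^d+d+1 \leq n \leq 2(n-k) \leq 2^d+d+1. \qedhere
 \]
\end{proof}

\subsection{Assembly} \label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
 Uniqueness follows by applying Corollary~\ref{cor:unique} to the difference of two extensions. For existence, let $f$ be the given function. Complementing all coordinates if necessary, we may assume that $k \leq n/2$.

 If $k \geq D+2d$, then Lemma~\ref{lem:lifting} gives a Boolean extension of degree $D$, and Lemma~\ref{lem:sharp} shows that it has degree~$d$.

 If $k < D+2d$, choose a prime $p$ with $0.6 \cdot 2^d < p < 0.72 \cdot 2^d$, and let $f'$ be the function on layer $k' = k+p$ given by Lemma~\ref{lem:transfer}. We have $k',n-k' \geq D+2d$ and $2k' > 2^d+d+1$. By the previous case, $f'$ has a Boolean degree~$d$ extension, and this also extends~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Consider first a degree $d \geq 25$. If $n \leq 2^d+d+1$ then $n \leq 3 \cdot 2^{d-1} - 2 \leq \gamma(d)$, and there is nothing to prove. Otherwise, Theorem~\ref{thm:extension} provides a Boolean degree~$d$ extension, which is a $\gamma(d)$-junta by the definition of $\gamma$.

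 Now let $f$ be a Boolean function of degree $e \leq 24$ on $\binom{[n]}{k}$, where $n \geq 2^{29}$ and, without loss of generality, $2e \leq k \leq n/2$. We apply the results above with $d=25$. If $k \geq 50$, let $f'=f$. Otherwise, let $f'$ be given by Lemma~\ref{lem:transfer}, with $p$ as in the preceding proof. In both cases $f'$ is a Boolean degree~$e$ function on one of the layers $50,\ldots,n-50$. By Theorem~\ref{thm:extension} it has a Boolean extension $g$ of degree $25$, which also extends $f$.

 Since $\gamma(25) \leq 25 \cdot 2^{24} \leq n-25$, at least $25$ coordinates are irrelevant to $g$. Match the variables in a monomial of $g$ of maximum degree with irrelevant coordinates. The derivative of $g$ along this matching is a non-zero constant, and hence so is that of $f'$. Therefore $g$ has degree~$e$, and $f$ is a $\gamma(e)$-junta.
\end{proof}

\section{Discussion} \label{sec:discussion}

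\paragraph{Optimality.}
The range of $k$ cannot be enlarged in either theorem. As Filmus~\cite{Filmus23} observed, for $1 \leq k < 2d$ a sum of disjoint monomials of degree $\min(k,d)$ is Boolean on the slice, and such sums are not juntas of bounded size. Hence $\xi(d)=2d$ for $d \geq 25$.

For these $d$, the bound $\gamma(d)$ is attained on every slice with $2d \leq k \leq n-2d$ and $n \geq 2\gamma(d)$. Take a Boolean degree~$d$ function $g$ on $\{0,1\}^n$ with $\gamma(d)$ relevant coordinates. If $i$ is relevant and $j$ is not, then $\partial_{(i,j)} g \neq 0$, and by Corollary~\ref{cor:unique} this remains true on the slice. So a set of coordinates that determines $g$ on the slice contains all relevant coordinates or all irrelevant ones.

The conditions on $n$ in Theorem~\ref{thm:extension} are explained by two signed versions of the address function. It is convenient to use $\pm1$-valued inputs and outputs, so that a slice is given by fixing the sum of all inputs.
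\begin{enumerate}
 \item Let $n = 2^d+d$, with inputs $s_1,\ldots,s_d$ and $y_a$ for $a \in \{\pm1\}^d$. Define
 \[
  F_1 = s_1 \cdots s_d \cdot y_s = 2^{-d} \sum_a \sum_{T \subseteq [d]} y_a \prod_{i \in T} a_i \prod_{i \notin T} s_i.
 \]
 The terms with $T \neq \emptyset$ have degree at most $d$. The others add up to $2^{-d} s_1 \cdots s_d \sum_a y_a$. On a slice, $\sum_a y_a$ is a function of $s_1,\ldots,s_d$. Hence $F_1$ has degree~$d$ on every slice.
 \item Let $d$ be odd and $n = 2^d+d+1$, with inputs $s_1,\ldots,s_{d+1}$ and one input $y_{[a]}$ for each antipodal pair $[a] = \{a,-a\} \subseteq \{\pm1\}^{d+1}$. Define
 \[
  F_2 = s_1 \cdots s_{d+1} \cdot y_{[s]} = 2^{-d} \sum_{[a]} \sum_{\substack{T \subseteq [d+1] \\ |T| \text{ even}}} y_{[a]} \prod_{i \in T} a_i \prod_{i \notin T} s_i.
 \]
 Again the terms with $T \neq \emptyset$ have degree at most $d$. On the middle slice the others add up to $-2^{-d} s_1 \cdots s_{d+1} \sum_i s_i$, which has degree~$d$. Hence $F_2$ has degree~$d$ on the middle slice.
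\end{enumerate}
On the hypercube, $F_1$ and $F_2$ have exact degrees $d+1$ and $d+2$. For $d \geq 25$ and $2d \leq k \leq n-2d$, Corollary~\ref{cor:unique} shows that their restrictions have no other Boolean extensions of degree $d+2$. In particular, they have none of degree~$d$.

\paragraph{Small degrees.}
The example of De Beule et al.~\cite{DDIM} is a Boolean degree~$2$ function on $\binom{[8]}{4}$ that depends on five coordinates, whereas $\gamma(2)=4$. Thus $\xi(2)>4$.

For $d=3$, the function $F_2$ has degree~$3$ on $\binom{[12]}{6}$, and it is not invariant under any transposition:
\begin{itemize}
 \item Swapping $y_{[a]}$ and $y_{[b]}$ changes its value if $s=a$ and $y_{[a]} \neq y_{[b]}$.
 \item Swapping $s_i$ and $s_j$ changes its value if $s_i \neq s_j$ and $y_{[s]} \neq y_{[s']}$, where $s'$ is $s$ after the swap.
 \item Swapping $s_i$ and $y_{[a]}$ changes its value if $s_i \neq y_{[a]}$, $s,s' \notin [a]$ and $y_{[s]} = y_{[s']}$, where $s'$ is $s$ with its $i$th entry negated.
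\end{itemize}
Each of these conditions can be met by prescribing at most seven inputs, not all equal, and so holds somewhere on the middle slice. Therefore $F_2$ is not a $10$-junta there. Since $\gamma(3)=10$~\cite{TK}, we get $\xi(3)>6$.

For $d \geq 4$ we have $2^d+d+1 < 3 \cdot 2^{d-1} - 2$, so $F_1$ and $F_2$ give no further exceptions. We conjecture that $\xi(d)=2d$ for all $d \geq 4$. By Theorem~\ref{thm:main}, only the finitely many slices with $4 \leq d \leq 24$ and $n<2^{29}$ are in question.

\paragraph{Extensions.}
Two further questions suggest themselves.
\begin{enumerate}
 \item Filmus~\cite{Filmus23} determined the junta threshold for functions with values in an arbitrary finite set $A$. Is the size of the junta at most exponential in $d$ all the way down to that threshold?
 \item Is there an analog of Theorem~\ref{thm:extension} for multislices in which every color appears at least $2d$ times?
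\end{enumerate}

\end{document}
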